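\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Id}{{\rm Id}}
\newcommand{\var}{{\rm var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\mu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Peskun--Tierney ordering beyond reversibility:\\ a proof by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many nonreversible Monte Carlo algorithms are reversible up to an involution, such as a change of sign of the velocity. Andrieu and Livingstone extended the Peskun--Tierney ordering of asymptotic variances to this class by differentiating the resolvent along a path joining the two algorithms to be compared. We show that no path is needed. Completing a square at one function, made of the even part of one solution of the Poisson equation and the odd part of the other, writes the difference of the variances as a sum of three nonnegative terms. The same computation proves the continuous time theorem, and shows that all its assumptions on interpolating semigroups and on differentiability of resolvents can be removed.
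\end{abstract}

\section{Introduction}

A probability distribution $\mu$ can be sampled with many different Markov chains, and one would like to rank them by the asymptotic variance of their ergodic averages without computing it. For $\mu$-reversible chains this is achieved by the results of Peskun \cite{peskun}, Caracciolo, Pelissetto and Sokal \cite{cps} and Tierney \cite{tierney}: the larger the Dirichlet form, the smaller the variance.

Guided walks \cite{gustafson}, Hybrid Monte Carlo with partial refreshment \cite{horowitz} and lifted Metropolis--Hastings algorithms \cite{tcv} are not reversible. They are however built from transitions $P$ whose adjoint is $QPQ$, for an isometric involution $Q$. Andrieu and Livingstone \cite{al} proved that an order between the Dirichlet forms of $QP_1$ and $QP_2$ then orders the variances of $P_1$ and $P_2$, in one direction for functions such that $Qf=f$ and in the other when $Qf=-f$. Their proof adapts that of Tierney. One forms the mixtures $\beta P_1+(1-\beta)P_2$, differentiates the resolvent in $\beta$ using \cite[Lemma 51]{av15}, identifies the adjoint of the resolvent and finds the sign of the derivative. For Markov processes this route is costly: a semigroup must be constructed for each $\beta$, it must preserve a common core, and the derivative must be justified for unbounded generators \cite[(A2), Theorem 4.6 and Lemma 4.7]{al}. Here and below the numbering is that of the June 2019 version of \cite{al}.

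Our aim is to replace all of this with one algebraic identity. The mechanism can be seen in dimension two. For $a,c>0$ let
\[
Q=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=\begin{pmatrix}a&b\\-b&c\end{pmatrix},\qquad\text{so that}\qquad (B^{-1})_{11}=\max_x\min_y\big\{2x-(ax^2+2bxy-cy^2)\big\}.
\]
The matrix $B$, which stands for $\Id-\lambda P$, is not symmetric. But $QB$ is, and its quadratic form $ax^2+2bxy-cy^2$ is positive on one eigenspace of $Q$ and negative on the other. Increasing this form lowers the value of the saddle, and to see this it suffices to test the $x$ coordinate of one saddle point against the $y$ coordinate of the other. This test is the whole proof, in any dimension.

The ingredients have a history. When $Q=\Id$ our argument becomes the variational proof of the reversible theorem, suggested in \cite{cps} and developed in \cite[Section 4]{av16} and \cite{sherlock}. Saddle point principles for nonsymmetric problems appear in \cite{cg,doyle,gl}. Closest to us are the inf--sup formulas for the asymptotic variance of Huang and Mao \cite{hm} and Huang, Mao and Wang \cite{hmw}, obtained under spectral radius, or ergodicity and sector, conditions. They use these to compare a nonreversible process with a reversible one, and to vary the size of an antisymmetric perturbation. Symmetric matrices with the sign pattern of $QB$ are called quasi-definite \cite{vanderbei}, and inversion is known to reverse the order of indefinite operators of equal inertia, under a finiteness condition on the inertia which our operators need not satisfy \cite{bhsw}. Lastly, testing two saddle points against each other is the usual way of comparing the values of two zero-sum games. Our contribution is to observe that the eigenspaces of $Q$ make this test available in the setting of \cite{al}, and that it survives the passage to unbounded generators. None of the results just quoted is used in the proofs.

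The main theorem of \cite{al} is proved in Subsection \ref{subsec:DT-order} and its continuous time counterpart, under fewer assumptions, in Subsection \ref{subsec:CT-order}. Each is followed by a short example, in Sections \ref{sec:DT-example} and \ref{sec:CT-example}.

We use the following notation. For a probability distribution $\mu$ on $(E,\mathscr{E})$, $L^2(\mu)$ is the real Hilbert space with inner product $\ip{f}{g}:=\int fg\,{\rm d}\mu$ and norm $\|\cdot\|_\mu$, and $\bar f:=f-\mu(f)$. A Markov kernel and its operator $Pf(z):=\int P(z,{\rm d}z')f(z')$ are denoted by the same letter. If $P$ leaves $\mu$ invariant then $\|Pf\|_\mu\le\|f\|_\mu$, by Jensen's inequality.

\section{Discrete time scenario -- main result}

\subsection{Set-up and $(\mu,Q)$-reversibility}

\begin{defn}[\cite{al}]
An \emph{isometric involution} is a linear isometry $Q$ of $L^2(\mu)$ such that $Q^2=\Id$. A Markov transition $P$ leaving $\mu$ invariant is \emph{$(\mu,Q)$-reversible} if $P^*=QPQ$.
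\end{defn}

Since $Q^*=Q^{-1}=Q$, the latter property says that $QP$ is self-adjoint. We call $f$ \emph{even} if $Qf=f$ and \emph{odd} if $Qf=-f$. With $\Pi_\pm:=(\Id\pm Q)/2$, any $f$ is the orthogonal sum of its even part $\Pi_+f$ and its odd part $\Pi_-f$.

For a bounded operator $T$ let $\cE(g,T):=\ip{g}{(\Id-T)g}$. Note that
\begin{equation}\label{eq:left-right}
\cE(g,PQ)=\cE(Qg,QP).
\end{equation}
For $\lambda\in[0,1)$ the $\lambda$-asymptotic variance is
\[
\var_\lambda(f,P):=\|\bar f\|_\mu^2+2\sum_{k\ge1}\lambda^k\ip{\bar f}{P^k\bar f}.
\]
As $\ip{\bar f}{P^k\bar f}=\ip{f}{P^kf}-\mu(f)^2$, summing the geometric series gives
\begin{equation}\label{eq:var}
\var_\lambda(f,P)=2\ip{f}{(\Id-\lambda P)^{-1}f}-c,
\end{equation}
where $c=\|\bar f\|_\mu^2+2\mu(f)^2/(1-\lambda)$ does not depend on $P$.

\subsection{Ordering of asymptotic variances}\label{subsec:DT-order}

\begin{thm}[Andrieu and Livingstone {\cite[Theorem 2.9]{al}}]\label{thm:discrete}
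Let $P_1$ and $P_2$ be $(\mu,Q)$-reversible. Suppose that $\cE(g,QP_1)\ge\cE(g,QP_2)$ for all $g\in L^2(\mu)$, or that $\cE(g,P_1Q)\ge\cE(g,P_2Q)$ for all $g\in L^2(\mu)$. Then for $\lambda\in[0,1)$ and $f\in L^2(\mu)$,
\begin{enumerate}
\item $\var_\lambda(f,P_1)\le\var_\lambda(f,P_2)$ if $Qf=f$,
\item $\var_\lambda(f,P_1)\ge\var_\lambda(f,P_2)$ if $Qf=-f$.
\end{enumerate}
\end{thm}

\begin{proof}
The two hypotheses are equivalent by \eqref{eq:left-right}. For $i\in\{1,2\}$ let $q_i(u):=\ip{u}{Q(\Id-\lambda P_i)u}$. The hypothesis gives $q_1\ge q_2$, and since $P_i$ is a contraction,
\begin{equation}\label{eq:signs}
\pm q_i(u)=\|u\|_\mu^2-\lambda\ip{u}{P_iu}\ge0\qquad\text{whenever }Qu=\pm u.
\end{equation}
Let $g_i:=(\Id-\lambda P_i)^{-1}f$. The operator $Q(\Id-\lambda P_i)$ is self-adjoint and maps $g_i$ to $Qf$, so for any $h\in L^2(\mu)$,
\begin{equation}\label{eq:square}
q_i(h-g_i)=q_i(h)-2\ip{Qf}{h}+\ip{Qf}{g_i}.
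\end{equation}
Subtracting the case $i=1$ from the case $i=2$ yields
\begin{equation}\label{eq:identity}
\ip{Qf}{g_2-g_1}=\big[q_1(h)-q_2(h)\big]+q_2(h-g_2)-q_1(h-g_1).
\end{equation}
Now choose
\[
h:=\Pi_+g_1+\Pi_-g_2.
\]
Then $h-g_2=\Pi_+(g_1-g_2)$ is even and $h-g_1=\Pi_-(g_2-g_1)$ is odd, so each of the three terms on the right of \eqref{eq:identity} is nonnegative. When $Qf=\pm f$ the left hand side equals $\pm\frac12[\var_\lambda(f,P_2)-\var_\lambda(f,P_1)]$ by \eqref{eq:var}, and both claims follow.
\end{proof}

The proof is complete at this point. The following remarks record what else can be read from it.

\begin{rem}[Strict inequality]
The middle expression in \eqref{eq:signs} is at least $(1-\lambda)\|u\|_\mu^2$. Hence for every $f\in L^2(\mu)$, even, odd or neither,
\[
\ip{Qf}{g_2-g_1}\ge(1-\lambda)\|g_1-g_2\|_\mu^2.
\]
The inequalities of Theorem \ref{thm:discrete} are therefore equalities exactly when $g_1=g_2$, that is when $\lambda(P_1-P_2)g_1=0$. Note also that for a given $f$ the Dirichlet forms need only be ordered at the single function $h$.
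\end{rem}

\begin{rem}[Saddle point]
By \eqref{eq:signs} and \eqref{eq:square}, $(\Pi_+g_i,\Pi_-g_i)$ is a saddle point in
\[
\ip{Qf}{(\Id-\lambda P_i)^{-1}f}=\sup_{u\text{ even}}\ \inf_{w\text{ odd}}\big\{2\ip{Qf}{u+w}-q_i(u+w)\big\},
\]
which explains the choice of $h$. Here $q_i(u+w)=\ip{u-w}{(\Id-\lambda P_i)(u+w)}$ is a discounted version of the functional in \cite[Theorem 1.1]{hm}, restricted to even $u$ and odd $w$. It is this restriction that makes the functional monotone in $QP_i$.
\end{rem}

\begin{rem}[The limit $\lambda\uparrow1$]
Let $S_n:=\sum_{k=0}^{n-1}f(Z_k)$ for the stationary chain of transition $P$. Expanding $\var(S_n)$ in autocovariances gives
\[
\var_\lambda(f,P)=\sum_{n\ge1}(1-\lambda)^2n\lambda^{n-1}\,\frac{\var(S_n)}{n}.
\]
The weights sum to one and each of them vanishes as $\lambda\uparrow1$. Hence $\var_\lambda(f,P)$ converges to $\lim_n\var(S_n)/n$ whenever the latter exists in $[0,\infty]$; this is the classical fact that Ces\`aro summability implies Abel summability. The theorem thus orders the usual asymptotic variances as soon as both exist.
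\end{rem}

\section{Discrete time scenario -- example}\label{sec:DT-example}

Maire, Douc and Olsson \cite{mdo} compared chains which alternate between two reversible kernels. As noticed in \cite[Subsection 3.1]{al}, their result becomes a statement about $(\mu,Q)$-reversible chains once time is made part of the state. Two copies of the state space suffice for this purpose.

For $i,j\in\{1,2\}$ let $P_{i,j}$ be $\pi$-reversible kernels on $\mathsf{X}$ such that $\cE(g,P_{1,j})\ge\cE(g,P_{2,j})$ for all $g\in L^2(\pi)$. Let $\mu$ be the product of $\pi$ and the uniform distribution on $\{1,2\}$, write the elements of $L^2(\mu)$ as pairs $(a,b)$ of elements of $L^2(\pi)$, and set
\[
Q(a,b):=(b,a),\qquad P_i(a,b):=(P_{i,1}b,P_{i,2}a).
\]
Then $QP_i(a,b)=(P_{i,2}a,P_{i,1}b)$, so $QP_i$ is self-adjoint and $\cE\big((a,b),QP_i\big)=\frac12\cE(a,P_{i,2})+\frac12\cE(b,P_{i,1})$. Theorem \ref{thm:discrete} applies to the even function $(f,f)$, for any $f\in L^2(\pi)$. It shows that
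\[
\var_\lambda\big((f,f),P_i\big)=\sum_{k\ge0}\lambda^{2k}\big\langle\bar f,\big[(P_{i,1}P_{i,2})^k(\Id+\lambda P_{i,1})+(P_{i,2}P_{i,1})^k(\Id+\lambda P_{i,2})\big]\bar f\big\rangle_\pi-\|\bar f\|_\pi^2,
\]
the $\lambda$-asymptotic variance of the alternating chain, is no larger for $i=1$ than for $i=2$.

\section{Continuous time scenario -- main result}

The only new difficulty is that the function $h$ above need not belong to the domain of either generator. We therefore complete the square on a core, and keep only the terms which pass to the limit.

\subsection{Set-up and assumptions}

Let $\{P_t,t\ge0\}$ be a strongly continuous contraction semigroup on $L^2(\mu)$, with generator $L$ of domain $\mathcal{D}(L)$. For $\lambda>0$ let
\[
R_\lambda f:=\int_0^\infty e^{-\lambda t}P_tf\,{\rm d}t,\qquad \var_\lambda(f,L):=2\ip{f}{R_\lambda f}.
\]
We use two textbook facts \cite[Chapter 1]{ek}. First, $R_\lambda$ is bounded, $R_\lambda f\in\mathcal{D}(L)$ and $(\lambda\Id-L)R_\lambda f=f$ for all $f\in L^2(\mu)$. Second, $\ip{u}{Lu}\le0$ on $\mathcal{D}(L)$, because $\ip{u}{(P_t-\Id)u}\le0$. A subspace $\cA\subset\mathcal{D}(L)$ is a \emph{core} if for each $g\in\mathcal{D}(L)$ there are $g_n\in\cA$ with $g_n\to g$ and $Lg_n\to Lg$ in $L^2(\mu)$. For $T$ a generator, or its product with $Q$, the Dirichlet form is now $\cE(g,T):=\ip{g}{-Tg}$.

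\begin{itemize}
\item[({\bf A1})] $Q$ is an isometric involution, and $L_1,L_2$ generate strongly continuous contraction semigroups on $L^2(\mu)$ with resolvents $R_{\lambda,1},R_{\lambda,2}$. Further,
\begin{enumerate}
\item $L_1$ and $L_2$ have a common core $\cA$ such that $Q\cA\subset\cA$,
\item $\ip{Qu}{L_iw}=\ip{Qw}{L_iu}$ for all $u,w\in\cA$ and $i\in\{1,2\}$.
\end{enumerate}
\end{itemize}

The second condition holds when the semigroups are $(\mu,Q)$-self-adjoint in the sense of \cite{al}, that is when $P_t^*=QP_tQ$ for all $t\geq0$: let $t\downarrow0$ in the symmetric form $t^{-1}\ip{Qu}{(P_t-\Id)w}$. Thus (A1) follows from the first part of assumption (A2) of \cite{al}, the part which does not involve interpolation.

\subsection{Ordering of asymptotic variances}\label{subsec:CT-order}

\begin{thm}\label{thm:continuous}
Assume (A1). Suppose that $\cE(g,QL_1)\ge\cE(g,QL_2)$ for all $g\in\cA$, or that $\cE(g,L_1Q)\ge\cE(g,L_2Q)$ for all $g\in\cA$. Then for $\lambda>0$ and $f\in L^2(\mu)$,
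\begin{equation}\label{eq:CT-claim}
\ip{Qf}{R_{\lambda,2}f-R_{\lambda,1}f}\ge\lambda\|R_{\lambda,2}f-R_{\lambda,1}f\|_\mu^2.
\end{equation}
In particular,
\begin{enumerate}
\item $\var_\lambda(f,L_1)\le\var_\lambda(f,L_2)$ if $Qf=f$,
\item $\var_\lambda(f,L_1)\ge\var_\lambda(f,L_2)$ if $Qf=-f$.
\end{enumerate}
\end{thm}

\begin{proof}
The two hypotheses are equivalent, since $\cE(g,L_iQ)=\cE(Qg,QL_i)$ and $Q\cA=\cA$. For $u\in\cA$ let $q_i(u):=\ip{Qu}{(\lambda\Id-L_i)u}$. The underlying bilinear form is symmetric by (A1), $q_1\ge q_2$ by hypothesis, and $\pm q_i(u)\ge\lambda\|u\|_\mu^2$ whenever $Qu=\pm u$.

Take any $g_1,g_2\in\cA$, and let $f_i:=(\lambda\Id-L_i)g_i$ and $h:=\Pi_+g_1+\Pi_-g_2$, which belongs to $\cA$. Expanding the square gives $q_i(h-g_i)=q_i(h)-\ip{Q(2h-g_i)}{f_i}$. As before $h-g_2=\Pi_+(g_1-g_2)$ is even and $h-g_1=\Pi_-(g_2-g_1)$ is odd, so
\begin{align*}
\ip{Q(2h-g_1)}{f_1}-\ip{Q(2h-g_2)}{f_2}&=\big[q_1(h)-q_2(h)\big]+q_2(h-g_2)-q_1(h-g_1)\\
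&\ge\lambda\|g_1-g_2\|_\mu^2.
\end{align*}
The first and last expressions are continuous functions of $(g_1,f_1,g_2,f_2)\in L^2(\mu)^4$. Because $\cA$ is a core for $L_i$, we can let $g_i\to R_{\lambda,i}f$ within $\cA$ in such a way that $f_i\to f$, for $i=1,2$. In the limit the terms in $h$ cancel, leaving \eqref{eq:CT-claim}.
\end{proof}

\begin{rem}[Comparison with {\cite[Theorem 4.6]{al}}]
That theorem assumes in addition that, for each $\beta\in[1,2]$, the operator $(2-\beta)L_1+(\beta-1)L_2$ extends to the generator $L(\beta)$ of a contraction semigroup preserving $\cA$. It also assumes that the resolvents $R_\lambda(\beta)$ satisfy domain, approximation and continuity conditions, and that $\partial_\beta R_\lambda(\beta)f=R_\lambda(\beta)(L_2-L_1)R_\lambda(\beta)f$ for $f\in\cA$. None of this is needed to order the variances.

If these assumptions are made, the intermediate assertion of that theorem on the derivative in $\beta$ is recovered too. Being dense and invariant, $\cA$ is a core for each $L(\beta)$ \cite[Chapter 1, Proposition 3.3]{ek}. Theorem \ref{thm:continuous} then applies to $L(\beta)$ and $L(\beta')$ for $\beta\le\beta'$, so $\beta\mapsto\ip{f}{R_\lambda(\beta)f}$ is nondecreasing for even $f$. The symmetry of $\ip{Qu}{(\lambda\Id-L(\beta))w}$ extends from the core to the domain, which makes $QR_\lambda(\beta)$ self-adjoint. Pairing the assumed derivative with an even $f\in\cA$ therefore gives, with $g:=R_\lambda(\beta)f$,
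\[
0\le\partial_\beta\ip{f}{R_\lambda(\beta)f}=\ip{Qg}{(L_2-L_1)g}=\cE(g,QL_1-QL_2)=\cE(Qg,L_1Q-L_2Q).
\]
\end{rem}

\section{Continuous time scenario -- example}\label{sec:CT-example}

We illustrate the gain with the one-dimensional Zig-Zag process. Let $E=\mathbb{R}\times\{-1,1\}$, $Qg(x,v):=g(x,-v)$ and $\mu(x,v)\propto e^{-U(x)}$, where $U$ is twice continuously differentiable and $\int(1+|U'|)e^{-U}{\rm d}x<\infty$. For $i\in\{1,2\}$ let $\rho_i>0$ be a continuously differentiable intensity such that $\rho_i(x,v)-\rho_i(x,-v)=vU'(x)$, and let
\[
L_ig:=v\,\partial_xg+\rho_i\cdot(Qg-g).
\]
It is shown in \cite[Proposition 5.10 and Theorem 5.11]{al} that the corresponding process defines a strongly continuous contraction semigroup on $L^2(\mu)$, that the space $\cA$ of continuously differentiable functions with compact support is a core for its generator, and that $QL_i$ is symmetric on $\cA$. This is (A1), and it is a statement about each process on its own. The difference $\gamma:=\rho_2-\rho_1$ does not depend on $v$, so for $g\in\cA$,
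\[
\cE(g,QL_1)-\cE(g,QL_2)=\ip{Qg}{\gamma\cdot(Qg-g)}=\frac12\int\gamma\,(Qg-g)^2\,{\rm d}\mu.
\]
If $\rho_1\le\rho_2$, Theorem \ref{thm:continuous} gives $\var_\lambda(f,L_1)\le\var_\lambda(f,L_2)$ for all even $f\in L^2(\mu)$ and $\lambda>0$. This is the comparison of \cite[Example 5.14]{al}, see also \cite{bd}, without the requirement $\|\rho_1-\rho_2\|_\mu<\infty$. In any dimension the corresponding requirement in \cite[Theorem 5.12]{al} serves only to differentiate the resolvent, and can likewise be dropped.

\section{Conclusion}

The ordering of $(\mu,Q)$-reversible chains and processes rests on two facts: the quadratic form of $Q(\Id-\lambda P)$, or of $Q(\lambda\Id-L)$, comes from a symmetric operator, and it has opposite signs on even and odd functions. Given these, one completion of the square proves the theorem. In continuous time the one analytic task left to the user is to exhibit a common core stable under $Q$. We have not addressed that task here, nor the comparison of rates of convergence, on which the identity \eqref{eq:identity} says nothing directly.

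\end{document}
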